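\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Moments of branching diffusions in periodic media]{Exact asymptotics of moments for branching diffusions in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a super-critical branching diffusion in a periodic medium and the number $n$ of particles that occupy a unit cube at time $t$. For every real $p>1$ we determine $\E n^p$ up to a factor $1+o(1)$, for all positions of the cube at distance $O(t)$ from the initial particle. There are three regimes, and the result covers the transitions between them. It gives a closed formula for the moment exponents and the exact order $p$ at which intermittency begins. Below that order, the normalized number of particles converges in $L^p$. This sharpens a theorem of Hebbar, Koralov and Nolen on the logarithmic asymptotics of integer moments.
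\end{abstract}

\maketitle

\section{Introduction}

A branching diffusion is a system of particles $Y_1(t),Y_2(t),\dots$ in $\R^d$. Independently of the others, each particle follows the diffusion with generator $\frac12\sum a_{ij}(x)\partial_i\partial_j+b(x)\cdot\nabla$, splits into two at rate $\alpha(x)\ge0$, and dies at rate $\beta(x)\ge0$. We assume that all the coefficients are Lipschitz and $\Z^d$-periodic, that the matrix $a$ is positive definite and of class $C^1$, and that the process is super-critical. This is the setting of Hebbar, Koralov and Nolen \cite{HKN}. Start with one particle at $x$, let $n=n^y(t,x)$ be the number of particles in $Q_y=y+[0,1)^d$ at time $t$, and put
\[
M_p(t,x,y)=\E\, n^y(t,x)^p,\qquad m(t,x,y)=M_1(t,x,y).
\]

The intermittency theorem \cite[Theorem 3.1]{HKN}, which extends work of Koralov and Molchanov \cite{KM} on constant coefficients, states that the limit $\gamma_k(v)=\lim t^{-1}\ln M_k(t,x,tv)$ exists for integer $k$, and expresses $\gamma_k$ through $\gamma_{k-1}$ by a variational formula. It also states that the sets
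\[
G_k=\{v:\gamma_1(v)\ge0,\ \gamma_k(v)=k\gamma_1(v)\}
\]
are closed neighborhoods of the effective drift $\bar v$ that decrease to $\{\bar v\}$. These sets are not identified there. Asymptotics of higher moments beyond the logarithmic scale are obtained only when $y-x-t\bar v=o(t)$ \cite[Theorem 3.4]{HKN}.

Here we find the exact asymptotics of $M_p$ for all real $p>1$ and all velocities, with no further assumptions. Let $\mu(\zeta)$ be the principal eigenvalue associated with the exponential tilt $\zeta\in\R^d$. The exponents turn out to be
\begin{equation}\label{closed}
\gamma_p(v)=\min_{\zeta\in\R^d}\big[\max\{p\mu(\zeta),\mu(p\zeta)\}-p\,\zeta\cdot v\big],
\end{equation}
and $v=\nabla\mu(\eta)$ belongs to $G_p$ if and only if $\mu(p\eta)\le p\mu(\eta)$. For $y=x+tv$, the ratio $M_p/e^{t\gamma_p(v)}$ is of order $t^{-pd/2}$ near $\bar v$, of order $t^{(1-pd)/2}$ in an intermediate shell, and of order $t^{-d/2}$ outside the shell. On the outer boundary of the shell the order depends on whether $(p-1)d$ is less than, equal to, or greater than $2$. We identify the leading coefficient in every case.

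The proof uses the kernel asymptotics of \cite{HKN} and a Duhamel formula that holds for non-integer moments. Its source term can be controlled by moments of lower order. Those are still in the regular regime at the velocities that matter, so the source term can be evaluated by a law of large numbers.

Section \ref{sec:kernel} collects facts about the first moment. The results are stated in Section \ref{sec:results} and compared with other work in Section \ref{sec:disc}. Section \ref{sec:est} contains the basic estimates, and Sections \ref{sec:main}--\ref{sec:dist} contain the proofs of the theorems.

\section{The transition kernel and the first moment}\label{sec:kernel}

The mean density of particles $u(t,x,y)$ is the fundamental solution for
\[
\cL=\tfrac12\sum a_{ij}\partial_i\partial_j+b\cdot\nabla+\alpha-\beta .
\]
Thus $m(t,x,y)=\int_{Q_y}u(t,x,z)\,dz$. Let $\mu(\zeta)$ be the principal periodic eigenvalue of $e^{-\zeta\cdot x}\cL(e^{\zeta\cdot x}\,\cdot\,)$. Let $\ph_\zeta$ and $\ph^*_\zeta$ be the eigenfunctions of this operator and of its adjoint, with $\int_{Q_0}\ph_\zeta\ph_\zeta^*=\int_{Q_0}\ph^*_\zeta=1$. They are positive and jointly continuous in $(\zeta,x)$. Moreover, $\mu\in C^2$ and $\Xi_\zeta=D^2\mu(\zeta)$ is positive definite; see \cite[Theorem 8.2.10]{Pin} and \cite[Sections 2 and 4]{HKN}. Super-criticality means that $\mu(0)>0$, which implies $\alpha\not\equiv0$. We have
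\begin{equation}\label{mgf}
\int u(t,x,z)e^{\zeta\cdot(z-x)}\ph_\zeta(z)\,dz=e^{t\mu(\zeta)}\ph_\zeta(x).
\end{equation}
Pairing the adjoint eigenvalue equation with the constant $1$ gives $\mu(\zeta)=\int_{Q_0}(\frac12\zeta\cdot a\zeta+b\cdot\zeta+\alpha-\beta)\ph_\zeta^*$. Hence
\begin{equation}\label{quad}
c|\zeta|^2-C\le\mu(\zeta)\le C(1+|\zeta|^2),
\end{equation}
and $\nabla\mu$ is a $C^1$ diffeomorphism of $\R^d$. Denote its inverse by $\eta(v)$, and put
\[
\bar v=\nabla\mu(0),\qquad \gamma_1(v)=\min_\zeta[\mu(\zeta)-\zeta\cdot v]=\mu(\eta(v))-\eta(v)\cdot v .
\]
Then $\nabla\gamma_1=-\eta$ and $D^2\gamma_1=-\Xi_\eta^{-1}$. The surface $\{\gamma_1=0\}$ is called the front.

\begin{theorem}[{\cite[Theorem 2.2]{HKN}}]\label{thm:kernel}
For each $L>0$, as $t\to\infty$, uniformly in $|y-x|\le Lt$,
\[
u(t,x,y)=(2\pi t)^{-d/2}(\det\Xi_{\eta(\xi)})^{-1/2}e^{t\gamma_1(\xi)}\ph_{\eta(\xi)}(x)\ph^*_{\eta(\xi)}(y)\,(1+o(1)),\qquad \xi=\frac{y-x}{t}.
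\]
\end{theorem}

We always write $\xi=(y-x)/t$, $\eta_t=\eta(\xi)$ and $\eta=\eta(v)$. A relation holds \emph{along $v$} if it holds for every sequence of triples $(t,x,y)$ with $t\to\infty$ and $\xi\to v$. In particular, it is uniform in $x$, and no rate of convergence of $\xi$ is required. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le C$. Constants never depend on $t,x,y$.

Let $g_\Sigma$ be the centered Gaussian density with covariance $\Sigma$, and set
\begin{gather*}
A_\zeta(y)=\int_{Q_0}e^{-\zeta\cdot z}\ph^*_\zeta(y+z)\,dz,\qquad B_\zeta(t,w)=(1+t)^{-d/2}e^{t\mu(\zeta)-\zeta\cdot w},\\
D_\zeta(t,w)=\exp\big(-|w-t\nabla\mu(\zeta)|/\sqrt{1+t}\,\big).
\end{gather*}

\begin{lemma}\label{lem:first}
Let $\zeta$ range over a compact set, and let $w=y-x$.
\begin{itemize}
\item[(a)] $m(t,x,y)\le CB_\zeta(t,w)D_\zeta(t,w)$ for all $t\ge0$ and $x,y\in\R^d$.
\item[(b)] If $t\to\infty$ and $w-t\nabla\mu(\zeta)=O(\sqrt t)$, then
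\[
u(t,x,y)\sim\ph_\zeta(x)\ph^*_\zeta(y)\,e^{t\mu(\zeta)-\zeta\cdot w}\,g_{t\Xi_\zeta}(w-t\nabla\mu(\zeta)).
\]
The same holds for $m(t,x,y)$, with $A_\zeta(y)$ in place of $\ph^*_\zeta(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{mgf}, $m\le Ce^{t\mu(\zeta)-\zeta\cdot w}$. This gives $m\le CB_\zeta$ for bounded $t$. If $|w|>Lt$ and $L$ is large, replacing $\zeta$ by $\zeta+w/|w|$ gains a factor $e^{-t}$, so again $m\le CB_\zeta$. In the remaining case the same bound follows from Theorem \ref{thm:kernel} and the inequality $\gamma_1(v)\le\mu(\zeta)-\zeta\cdot v$. To obtain the factor $D_\zeta$, apply this bound with $\zeta+h/\sqrt{1+t}$, where $h$ is a unit vector in the direction of $w-t\nabla\mu(\zeta)$, and expand $\mu$ to second order.

For (b), expand $\gamma_1$ in Theorem \ref{thm:kernel} to second order at $\nabla\mu(\zeta)$, and then integrate over $Q_y$.
\end{proof}

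We apply the lemma with $\zeta=\eta_t$. Along $v$,
\begin{equation}\label{masym}
m\sim\kappa_1t^{-d/2}e^{t\gamma_1(\xi)}\asymp B_{\eta_t}(t,y-x),\qquad \kappa_1=\frac{\ph_\eta(x)A_\eta(y)}{(2\pi)^{d/2}(\det\Xi_\eta)^{1/2}} .
\end{equation}
For bounded $s$, we also have
\begin{align}
\frac{m(t-s,z,y)}{m(t,x,y)}&\sim e^{-s\mu(\eta)+\eta\cdot(z-x)}\frac{\ph_\eta(z)}{\ph_\eta(x)}&&\text{if $z-x$ is bounded},\label{ratio1}\\
\frac{u(t-s,x,z)}{m(t,x,y)}&\sim e^{-s\mu(\eta)+\eta\cdot(y-z)}\frac{\ph^*_\eta(z)}{A_\eta(y)}&&\text{if $z-y$ is bounded}.\label{ratio2}
\end{align}
Since $1+t\le(1+s)(1+t-s)$, for all $0\le s\le t$ and all $x',y'$,
\begin{equation}\label{ratio3}
\frac{m(t-s,x',y')}{m(t,x,y)}\le C(1+s)^{d/2}e^{-s\mu(\eta_t)+\eta_t\cdot(y-y'+x'-x)} .
\end{equation}
Finally, if $G\ge0$ and $G(z')\le C_0G(z)$ whenever $z'\in Q_z$, then Fubini's theorem gives
\begin{equation}\label{smooth}
\int u(t,x,z)G(z)\,dz\le C_0\int m(t,x,z)G(z)\,dz .
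\end{equation}

\section{Asymptotic behavior of the moments}\label{sec:results}

\subsection{Exact asymptotics in the domain of large deviations}

Put
\[
\lambda_p(\zeta)=\mu(p\zeta)-p\mu(\zeta).
\]
As a function of $p$, it is convex and vanishes at $p=1$, where its derivative is $-\gamma_1(\nabla\mu(\zeta))$. It is strictly convex and superlinear if $\zeta\neq0$, while $\lambda_p(0)=-(p-1)\mu(0)$. Consequently, for $p>1$,
\begin{equation}\label{lower}
\lambda_p(\zeta)\le0\quad\Longrightarrow\quad\gamma_1(\nabla\mu(\zeta))>0\ \text{ and }\ \lambda_q(\zeta)<0\ \text{ for }1<q<p .
\end{equation}
For $p>1$, define the \emph{regular}, \emph{sparse} and \emph{transitional} regions
\[
\cR_p=\{v:\lambda_p(\eta(v))<0\},\quad \cS_p=\{v:\lambda_p(\eta(v)/p)>0\},\quad \cT_p=\R^d\setminus(\cR_p\cup\cS_p).
\]
For $\tau\in[0,1]$, let
\begin{equation}\label{Psi}
\Psi_p(\tau,v)=\min_\zeta\big[\tau p\mu(\zeta)+(1-\tau)\mu(p\zeta)-p\,\zeta\cdot v\big],\qquad \gamma_p(v)=\max_{0\le\tau\le1}\Psi_p(\tau,v).
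\end{equation}
Note that $\Psi_p(0,v)=\gamma_1(v)$ and $\Psi_p(1,v)=p\gamma_1(v)$.

\begin{lemma}\label{lem:Psi}
The minimum in \eqref{Psi} is attained at a unique point $\zeta(\tau,v)$. The function $\Psi_p$ is $C^2$ and concave in $\tau$, with $\partial_\tau\Psi_p=-\lambda_p(\zeta(\tau,v))$ and $\nabla_v\Psi_p=-p\zeta(\tau,v)$. The maximum in \eqref{Psi} is attained at a unique point $\theta=\theta(v)$, and:
\begin{itemize}
\item[(i)] on $\cR_p$, $\theta=1$ and $\partial_\tau\Psi_p(1,v)>0$;
\item[(ii)] on $\cS_p$, $\theta=0$ and $\partial_\tau\Psi_p(0,v)<0$;
\item[(iii)] on $\cT_p$, $\partial_\tau\Psi_p(\theta,v)=0$, and $\partial^2_\tau\Psi_p(\tau,v)<0$ for all $\tau$.
\end{itemize}
Moreover, $\gamma_p$ satisfies \eqref{closed}.
\end{lemma}

\begin{proof}
The function being minimized grows quadratically and has Hessian $p\Sigma$, where
\begin{equation}\label{Sigma}
\Sigma=\tau\Xi_\zeta+(1-\tau)p\,\Xi_{p\zeta}.
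\end{equation}
So the minimizer is the unique solution of
\begin{equation}\label{crit}
\tau\nabla\mu(\zeta)+(1-\tau)\nabla\mu(p\zeta)=v,
\end{equation}
and it is $C^1$ in $(\tau,v)$. The formulas for the first derivatives follow. With $h=\nabla\mu(p\zeta)-\nabla\mu(\zeta)$, we get $\partial_\tau\zeta=\Sigma^{-1}h$ and $\partial_\tau^2\Psi_p=-p\,h\cdot\Sigma^{-1}h$. This is negative unless $\zeta=0$, that is, unless $v=\bar v$. In that case $\partial_\tau\Psi_p\equiv(p-1)\mu(0)>0$. Since $\zeta(1,v)=\eta$ and $\zeta(0,v)=\eta/p$, we obtain (i)--(iii).

The bracket in \eqref{Psi} never exceeds the bracket in \eqref{closed}. In each of the cases (i)--(iii) the two agree at $\tau=\theta$, $\zeta=\zeta(\theta,v)$. This proves \eqref{closed}.
\end{proof}

Thus $\cT_p$ is the disjoint union of the segments that join $\nabla\mu(\zeta)$ to $\nabla\mu(p\zeta)$, over all zeros $\zeta$ of $\lambda_p$. Its inner boundary is $\{\theta=1\}$ and its outer boundary is $\{\theta=0\}$.

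We next define the coefficients. By \eqref{mgf},
\[
W_x(\zeta,s)=e^{-s\mu(\zeta)}\sum_ke^{\zeta\cdot(Y_k(s)-x)}\ph_\zeta(Y_k(s))
\]
is a non-negative martingale. Let $W_x(\zeta)$ be its almost sure limit, whose law is periodic in $x$. Primes denote independent copies. Put
\[
\psi_p(k,l)=(k+l)^p-k^p-l^p,\qquad\delta_p(x,\zeta)=\E\,\psi_p\big(W_x(\zeta),W_x'(\zeta)\big).
\]
For a function $F$ on $\{0,1,2,\dots\}$ with $F(0)=0$, put
\begin{gather}
\Delta_F(t,x,y)=\E\big[F(n+n')-F(n)-F(n')\big],\qquad n=n^y(t,x),\notag\\
H_F(y)=F(1)+\frac1{A_\eta(y)}\int_0^\infty\!\!\int e^{-s\mu(\eta)+\eta\cdot(y-z)}\ph^*_\eta(z)\alpha(z)\Delta_F(s,z,y)\,dz\,ds.\label{H}
\end{gather}
When $F(k)=k^p$ we write $\Delta_p$ and $H_p$. For $v\in\cT_p$, take $\zeta=\zeta(\theta,v)$, take $\tau=\theta$ in \eqref{Sigma}, and set
\[
\kappa_p=\frac{\ph_{p\zeta}(x)A_\zeta(y)^p}{(2\pi)^{pd/2}(\det\Xi_\zeta)^{(p-1)/2}(\det\Sigma)^{1/2}}\int_{Q_0}\alpha(z)\delta_p(z,\zeta)\ph^*_{p\zeta}(z)\,dz .
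\]

\begin{theorem}\label{thm:main}
Let $p>1$ be real, $\nu=(p-1)d/2$, and $v\in\R^d$. The following hold along $v$.
\begin{itemize}
\item[(a)] If $v\in\cR_p$, then $M_p\sim m^p\,\E W_x(\eta)^p/\ph_\eta(x)^p$.
\item[(b)] If $v\in\cS_p$, then $M_p\sim H_p(y)\,m$.
\item[(c)] If $v\in\cT_p$, then
\[
M_p\sim\kappa_p\,t^{-d/2}\int_{s_0}^ts^{-\nu}e^{t\Psi_p(s/t,\xi)}\,ds .
\]
Here $s_0=1$, unless $\theta=0$ and $\nu>1$, in which case $s_0^{1-\nu}=(\nu-1)H_p(y)\kappa_1/\kappa_p$.
\end{itemize}
In each case the coefficients that appear ($\E W_x(\eta)^p$, $H_p$, $\kappa_p$, $s_0$) are periodic in $x,y$ and bounded away from zero and infinity.
\end{theorem}

Since $\xi$ may approach $v$ at any rate and from any side, part (c) describes the crossovers between the regimes. In case (a) we will also show that
\begin{equation}\label{Wmom}
\E W_x(\eta)^p=\int_0^\infty\!\!\int e^{-pr\mu(\eta)+p\eta\cdot(z-x)}u(r,x,z)\alpha(z)\delta_p(z,\eta)\,dz\,dr .
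\end{equation}
For integer $p$ we have $\delta_p=\sum_{i=1}^{p-1}\binom pi\E W^i\,\E W^{p-i}$, so \eqref{Wmom} is a recursion starting from $\E W_x(\eta)=\ph_\eta(x)$. At $\eta=0$ it is the recursion of \cite[Theorem 3.3]{HKN}, and (a) reduces to \cite[Theorem 3.4]{HKN}.

\begin{corollary}\label{cor:ray}
Let $p>1$.
\begin{itemize}
\item[(a)] For each $L>0$ and all large $t$, uniformly in $|y-x|\le Lt$,
\[
M_p\asymp t^{-d/2}\int_1^ts^{-\nu}e^{t\Psi_p(s/t,\xi)}\,ds .
\]
\item[(b)] Let $v\in\cT_p$, $\zeta=\zeta(\theta,v)$ and $\omega=-\partial_\tau^2\Psi_p(\theta,v)$. If $w=y-x-tv$ is bounded, then
\[
\frac{M_p}{\kappa_p\,e^{t\gamma_p(v)-p\zeta\cdot w}}\sim
\begin{cases}
\sqrt{\pi/(2\omega)}\;t^{(1-pd)/2},&\theta=1,\\[2pt]
\theta^{-\nu}\sqrt{2\pi/\omega}\;t^{(1-pd)/2},&0<\theta<1,\\[2pt]
\frac12\Gamma\big(\frac{1-\nu}2\big)(2t/\omega)^{(1-\nu)/2}\,t^{-d/2},&\theta=0,\ \nu<1,\\[2pt]
\frac12\,t^{-d/2}\ln t,&\theta=0,\ \nu=1 .
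\end{cases}
\]
If $\theta=0$ and $\nu>1$, then $M_p\sim H_p(y)\,m$.
\end{itemize}
\end{corollary}

\subsection{The threshold for intermittency}

Suppose that $\gamma_1(v)>0$ and $v\ne\bar v$. By the properties of $\lambda_p$ listed above, the equation
\[
\mu(p\,\eta(v))=p\,\mu(\eta(v))
\]
has exactly one root $p_c(v)$ in $(1,\infty)$. Put $p_c(\bar v)=\infty$. We define $G_p$ for real $p$ by the same formula as for integers.

\begin{theorem}\label{thm:inter}
Let $p>1$ be real.
\begin{itemize}
\item[(a)] Along each $v$, $t^{-1}\ln M_p$ converges to the number $\gamma_p(v)$ given by \eqref{closed}.
\item[(b)] $G_p=\nabla\mu(\{\lambda_p\le0\})=\{v:\gamma_1(v)>0,\ p\le p_c(v)\}$.
\item[(c)] There are $c,C>0$ such that, for all large $p$,
\[
\{|v-\bar v|\le cp^{-1/2}\}\subset G_p\subset\{|v-\bar v|\le Cp^{-1/2}\}.
\]
\end{itemize}
\end{theorem}

\subsection{Distribution of the number of particles}

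The same estimates give the limiting law of $n$ and the moments of order below one. We interpret $k^0$ as $\mathbf 1_{k>0}$, so that $M_0=\PP(n>0)$.

\begin{theorem}\label{thm:dist}
The following hold along $v$.
\begin{itemize}
\item[(a)] Let $\gamma_1(v)>0$. If $0<p<p_c(v)$, then
\[
\E\Big|\frac nm-\frac{W_x(\eta)}{\ph_\eta(x)}\Big|^p\to0\qquad\text{and}\qquad M_p\sim m^p\,\frac{\E W_x(\eta)^p}{\ph_\eta(x)^p}.
\]
If $p\ge p_c(v)$, then $M_p/m^p\to\infty$.
\item[(b)] Let $\gamma_1(v)<0$. Then $\E F(n)=(H_F(y)+o(1))\,m$ for each bounded $F$ with $F(0)=0$. For $0\le p<1$, we have $M_p\sim H_p(y)\,m\asymp m$.
\item[(c)] Let $\gamma_1(v)=0$. Then $\ln M_p=o(t)$ for $0\le p<1$.
\end{itemize}
\end{theorem}

\subsection{Discussion}\label{sec:disc}

For standard branching Brownian motion, $\mu(\zeta)=1+|\zeta|^2/2$. Then $p_c(v)=2/|v|^2$, the region $\cT_p$ is the shell $\sqrt{2/p}\le|v|\le\sqrt{2p}$, and $\gamma_p(v)=p+1-\sqrt{2p}\,|v|$ there. Intermittency for integer moments in this example is due to Koralov and Molchanov \cite{KM}.

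The informal meaning of Theorem \ref{thm:main}(c) is as follows. One particle travels with velocity $\nabla\mu(p\zeta)$ for a time $(1-\theta)t$, and its descendants then reach $Q_y$ with velocity $\nabla\mu(\zeta)$. This strategy appears in the large deviations of level sets of one-dimensional branching Brownian motion. It was used by A\"id\'ekon, Hu and Shi \cite{AHS}, and Chen and Ma \cite{CM} obtained the precise tail probabilities in that setting.

Several ingredients are classical in homogeneous media. The condition $\mu(p\eta)<p\mu(\eta)$ is the usual criterion for an additive martingale to be bounded in $L^p$ \cite{Big,Liu}. The law of large numbers behind the front goes back to Uchiyama \cite{Uch} and Biggins \cite{Big}, and limit theorems ahead of the front go back to Chauvin and Rouault \cite{CR}. Duhamel's formula for integer moments is used in \cite{KM,HKN}. The idea of treating real $p$ through the defect $\psi_p$, which needs fewer moments than its individual terms, comes from Goldie's implicit renewal theory \cite{Gol}.

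In periodic media, the maximum and the additive martingales were studied in dimension one in \cite{LTZ,RSY}, and a shape theorem in all dimensions is proved in \cite{AA}. For compactly supported branching, where the moments behave differently, see \cite{HK}.

One case remains only partly solved here. For $p<1$ and $v$ exactly on the front, we obtain the exponent but not the exact asymptotics. We expect that case to require barrier estimates of the kind used for logarithmic corrections to the front.

\section{Estimates on the moments}\label{sec:est}

\begin{lemma}\label{lem:duh}
If $F(0)=0$ and $F$ grows at most polynomially, then
\begin{equation}\label{duh}
\E F(n)=F(1)\,m+\int_0^tI_F(s)\,ds,\qquad I_F(s)=\int u(t-s,x,z)\alpha(z)\Delta_F(s,z,y)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The population is dominated by a Yule process, so $U(t,x)=\E F(n^y(t,x))$ and $\Delta_F$ are bounded on bounded time intervals. Let $X$ be the motion of one particle, and let $e_r=\exp(-\int_0^r(\alpha+\beta)(X_s)\,ds)$. Conditioning on the first branching or death, we get
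\[
U(t,x)=F(1)\E_x[e_t\mathbf 1_{Q_y}(X_t)]+\int_0^t\E_x\big[e_r\,\alpha(X_r)(2U+\Delta_F)(t-r,X_r)\big]\,dr .
\]
This is the mild form of $\partial_tU=\cL U+\alpha\Delta_F$, $U(0,\cdot)=F(1)\mathbf 1_{Q_y}$. By Gronwall's inequality it has only one solution bounded on bounded time intervals, and that solution is \eqref{duh}.
\end{proof}

For $F(k)=k^p$ we write $I_p$. Let $p>1$. For real $k\ge l\ge0$,
\begin{equation}\label{elem}
(2^p-2)\,l^p\le\psi_p(k,l)\le p\,2^{p-1}k^{p-1}l .
\end{equation}
Therefore, for all $k,l\ge0$,
\begin{equation}\label{elem2}
\psi_p(k,l)\le C(kl)^{p/2}\ \text{ if }p\le2,\qquad\psi_p(k,l)\le C(k^{p-1}l+kl^{p-1})\ \text{ if }p>2 .
\end{equation}
Put $p_-=\max(1,p-1)$, $\chi=p-p_-\in(0,1]$ and $\rho=(p_--1)/(p-1)\in[0,1)$. By \eqref{elem2}, Jensen's inequality, and the convexity of $\lambda_p$ in $p$,
\begin{equation}\label{reduce}
0\le\Delta_p\le CM_{p_-}m^{\chi},\qquad\lambda_{p_-}\le\rho\lambda_p .
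\end{equation}
Also, by \eqref{mgf}, for $\zeta$ in a compact set and $0\le r\le t$,
\begin{equation}\label{conv}
\int u(r,x,z)B_\zeta(t-r,y-z)^p\,dz\le C(1+r)^{pd/2}e^{r\lambda_p(\zeta)}B_\zeta(t,y-x)^p .
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $p>1$ and let $K\subset\R^d$ be compact. The following hold for all $\zeta\in K$, $t\ge0$ and $x,y\in\R^d$, with $B_\zeta$ and $D_\zeta$ evaluated at $(t,y-x)$.
\begin{itemize}
\item[(a)] For some $N=N(p,d)$,
\[
\Delta_p\le C(1+t)^Ne^{\rho t\lambda_p(\zeta)^+}B_\zeta^pD_\zeta^\chi,\qquad M_p\le C(1+t)^Ne^{t\lambda_p(\zeta)^+}B_\zeta^p .
\]
\item[(b)] If $p\le2$, or if $\lambda_{p-1}<0$ on $K$, then $\Delta_p\le CB_\zeta^pD_\zeta^\chi$.
\item[(c)] If $\lambda_p<0$ on $K$, then $M_p\le CB_\zeta^p$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\lceil p\rceil$. In \eqref{reduce}, bound $m$ by Lemma \ref{lem:first}(a). Bound $M_{p_-}$ by the same lemma if $p\le2$, and by the inductive hypothesis otherwise. This gives the first inequality in (a), and also (b).

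Now insert these bounds in \eqref{duh}, use $D_\zeta\le1$, and apply \eqref{conv} with $r=t-s$. The first term of \eqref{duh} satisfies $m\le CB_{p\zeta}=C(1+t)^{\nu}e^{t\lambda_p(\zeta)}B_\zeta^p$. This gives the second inequality in (a). Under the hypothesis of (c), part (b) applies by \eqref{lower}, and $\int_0^\infty(1+r)^{pd/2}e^{r\lambda_p(\zeta)}dr$ is bounded on $K$. This gives (c).
\end{proof}

By \eqref{lower}, part (b) applies in a neighborhood of every point where $\lambda_p\le0$. This is what allows us to work in the transitional region.

\begin{lemma}\label{lem:lln}
Let $p>1$ and $v\in\cR_p$. Then $\E W_x(\eta)=\ph_\eta(x)$ and $\sup_x\E W_x(\eta)^p<\infty$. Along $v$, $n/m-W_x(\eta)/\ph_\eta(x)\to0$ in $L^p$.
\end{lemma}

\begin{proof}
Let $q=\min(p,2)$. Choose $\eps>0$ and a compact neighborhood of $\eta$ on which $\lambda_q\le-\eps$. Fix $s>0$. Given the history $\cF_s$, the variable $n$ is a sum of independent variables distributed as $n^y(t-s,Y_k(s))$. The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum X_k|^q\le2\sum\E|X_k|^q$ for independent centered $X_k$ and $1\le q\le2$. Together with Lemma \ref{lem:bounds}(c) for $\zeta=\eta_t$, \eqref{conv} and \eqref{masym}, it gives, for large $t$,
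\[
\E|n-\E(n|\cF_s)|^q\le C\int u(s,x,z)M_q(t-s,z,y)\,dz\le C(1+s)^{qd/2}e^{-\eps s}m^q .
\]
Here $C$ does not depend on $s$. Next,
\[
\E\Big|\frac{\E(n|\cF_s)}m-\frac{W_x(\eta,s)}{\ph_\eta(x)}\Big|\le\int u(s,x,z)\Big|\frac{m(t-s,z,y)}{m(t,x,y)}-e^{-s\mu(\eta)+\eta\cdot(z-x)}\frac{\ph_\eta(z)}{\ph_\eta(x)}\Big|\,dz .
\]
The integral over $|z-x|\le R$ tends to zero by \eqref{ratio1}. The rest is uniformly small for large $R$, by \eqref{ratio3} and because \eqref{mgf} bounds all exponential moments of $z-x$. Hence
\begin{equation}\label{L1}
\limsup\E\Big|\frac nm-\frac{W_x(\eta,s)}{\ph_\eta(x)}\Big|\le C(1+s)^{d/2}e^{-\eps s/q}.
\end{equation}
Keeping $x$ fixed and comparing two values of $s$, we see that $W_x(\eta,s)$ is Cauchy in $L^1$, uniformly in $x$. So $W_x(\eta,s)\to W_x(\eta)$ in $L^1$ uniformly in $x$, and \eqref{L1} gives the asserted convergence in $L^1$.

Finally, choose $p'>p$ with $\lambda_{p'}(\eta)<0$. By Lemma \ref{lem:bounds}(c) and \eqref{masym}, $n/m$ is bounded in $L^{p'}$. By Fatou's lemma, so is $W_x(\eta)$, uniformly in $x$. Interpolation completes the proof.
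\end{proof}

\begin{lemma}\label{lem:delta}
Let $p>1$ and $\lambda_p(\zeta)\le0$. Then $\delta_p(\cdot,\zeta)$ is positive, bounded and periodic. Along $\nabla\mu(\zeta)$,
\[
\Delta_p/m^p-\delta_p(x,\zeta)/\ph_\zeta(x)^p\to0 .
\]
\end{lemma}

\begin{proof}
Take $q\in(p_-,p)$. By \eqref{lower} and Lemma \ref{lem:lln}, $X=n/m$ and $Z=W_x(\zeta)/\ph_\zeta(x)$ are bounded in $L^q$, and $X-Z\to0$ in probability. Let $(X',Z')$ be an independent copy of $(X,Z)$. By \eqref{elem2} and independence, $\psi_p(X,X')$ and $\psi_p(Z,Z')$ are bounded in $L^{q/p_-}$, and $q/p_->1$. Their difference tends to zero in probability, hence in $L^1$. Since $\psi_p$ is homogeneous of degree $p$, this is the assertion. Positivity follows from \eqref{elem} and $\E Z=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Proof of part (a)}
The asymptotics follows from Lemma \ref{lem:lln}, since $\E W_x(\eta)^p\ge\ph_\eta(x)^p$.

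To prove \eqref{Wmom}, fix $x$, take $y=x+tv$, divide \eqref{duh} by $m^p$, and put $r=t-s$. The term $m^{1-p}$ tends to zero. By Lemma \ref{lem:delta} and \eqref{ratio1}, the integrand converges pointwise to the integrand in \eqref{Wmom} divided by $\ph_\eta(x)^p$. By Lemma \ref{lem:bounds}(b), it is dominated by
\[
C(1+r)^{pd/2}e^{-pr\mu(\eta)+p\eta\cdot(z-x)}u(r,x,z).
\]
This is integrable by \eqref{mgf}, because $\lambda_p(\eta)<0$.

\subsection{Proof of part (b)}
Let $H_F^T$ denote the expression \eqref{H} with the time integral restricted to $[0,T]$. Part (b) is the case $F(k)=k^p$ of the next lemma, in which $H_p\ge1$.

\begin{lemma}\label{lem:sparse}
Let $p>1$. Suppose that $F(0)=0$ and $|F(k+l)-F(k)-F(l)|\le C\psi_p(k,l)$ for all integers $k,l\ge0$.
\begin{itemize}
\item[(a)] Along any $v$, for fixed $T$, $F(1)m+\int_0^TI_F(s)\,ds=(H_F^T(y)+o(1))\,m$, and $H_F^T$ is bounded.
\item[(b)] If $v\in\cS_p$, then $H_F$ is bounded and $\E F(n)=(H_F(y)+o(1))\,m$ along $v$.
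\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis implies that $F$ grows polynomially and that $|\Delta_F|\le C\Delta_p$.

(a) Apply Lemma \ref{lem:bounds}(a) with $K$ a large ball. For every $N'$, this gives $\Delta_p(s,z,y)\le Ce^{-N'|y-z|}$ when $s\le T$. By \eqref{smooth} and \eqref{ratio3}, the set $|z-y|>R$ contributes $O(e^{-R})$ to $I_F(s)/m$. It also contributes $O(e^{-R})$ to $H_F^T$. On $|z-y|\le R$ we use \eqref{ratio2}. Now let $R\to\infty$.

(b) Let $\zeta=\eta_t/p$. For large $t$ we have $(1-\rho)\lambda_p(\zeta)\ge\eps>0$. Since $p\mu(\zeta)=\mu(\eta_t)-\lambda_p(\zeta)$, Lemma \ref{lem:bounds}(a) gives
\begin{equation}\label{sparsebd}
\Delta_p(s,z,y)\le C(1+s)^Ne^{-\eps s}e^{s\mu(\eta_t)-\eta_t\cdot(y-z)}D_\zeta(s,y-z)^\chi .
\end{equation}
Note that $\int D_\zeta(s,w)^\chi dw=C(1+s)^{d/2}$. So \eqref{smooth} and \eqref{ratio3} yield
\[
|I_F(s)|\le C(1+s)^{N+d}e^{-\eps s}\,m,\qquad 0\le s\le t .
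\]
The bound \eqref{sparsebd}, with $\eta$ in place of $\eta_t$, also shows that $H_F^T\to H_F$ uniformly. It remains to use \eqref{duh} and (a), and to let $T\to\infty$.
\end{proof}

\subsection{Proof of part (c)}
Let $v\in\cT_p$ and $\zeta_0=\zeta(\theta,v)$, so that $\lambda_p(\zeta_0)=0$. By Lemma \ref{lem:delta}, $\kappa_p\asymp1$. Fix a compact neighborhood $K$ of $\zeta_0$ to which Lemma \ref{lem:bounds}(b) applies. Choose $\eps_0>0$ such that $\zeta(\tau,\xi)\in K$ whenever $|\tau-\theta|\le\eps_0$ and $|\xi-v|\le\eps_0$. Put
\[
j(s)=t^{-d/2}s^{-\nu}e^{t\Psi_p(s/t,\xi)} .
\]

\begin{lemma}\label{lem:key}
Along $v$, for large $t$, we have $I_p(s)\le Cj(s)$ whenever $1\le s\le t$ and $|s/t-\theta|\le\eps_0$. If $s\to\infty$, $t-s\to\infty$ and $s/t\to\theta$, then $I_p(s)\sim\kappa_p\,j(s)$.
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(s/t,\xi)$ and $\ell=1+\min(s,t-s)$. By \eqref{crit},
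\[
z_*:=x+(t-s)\nabla\mu(p\zeta)=y-s\nabla\mu(\zeta).
\]
For every $z$, we have the identity
\begin{equation}\label{ident}
\big[(t-s)\mu(p\zeta)-p\zeta\cdot(z-x)\big]+p\big[s\mu(\zeta)-\zeta\cdot(y-z)\big]=t\Psi_p(s/t,\xi).
\end{equation}
Bound $\Delta_p$ by Lemma \ref{lem:bounds}(b), apply \eqref{smooth}, and bound $m(t-s,x,z)$ by Lemma \ref{lem:first}(a) with the tilt $p\zeta$. Both factors $D$ are centered at $z_*$, so
\[
I_p(s)\le C(1+t-s)^{-d/2}(1+s)^{-pd/2}e^{t\Psi_p(s/t,\xi)}\int e^{-\chi|z-z_*|/\sqrt\ell}\,dz\le Cj(s).
\]
In the last step we used $\ell\asymp(1+s)(1+t-s)/t$. Inserting the weight $e^{\chi|z-z_*|/(2\sqrt\ell)}$ in the same computation, we see that the set $|z-z_*|>R\sqrt\ell$ contributes at most $Ce^{-\chi R/2}j(s)$ to $I_p(s)$.

Now let $s\to\infty$, $t-s\to\infty$ and $s/t\to\theta$, so that $\zeta\to\zeta_0$. For $|z-z_*|\le R\sqrt\ell$, Lemma \ref{lem:first}(b) applies to $u(t-s,x,z)$ with the tilt $p\zeta$, and to $m(s,z,y)$ with the tilt $\zeta$. Lemma \ref{lem:delta} applies to $\Delta_p(s,z,y)$, because $(y-z)/s\to\nabla\mu(\zeta_0)$. By \eqref{ident}, uniformly in such $z$, the integrand of $I_p(s)$ equals
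\[
e^{t\Psi_p(s/t,\xi)}\ph_{p\zeta_0}(x)A_{\zeta_0}(y)^p\big[\alpha(z)\delta_p(z,\zeta_0)\ph^*_{p\zeta_0}(z)+o(1)\big]\,G(z-z_*),
\]
where $G=g_{(t-s)\Xi_{p\zeta}}\cdot(g_{s\Xi_\zeta})^p$.

The function $G$ is a multiple of a centered Gaussian density whose covariance is comparable to $\ell$ times the identity. Since $\ell\to\infty$, the bounded periodic function in brackets may be replaced by its mean. Also, the set $|z|>R\sqrt\ell$ carries a fraction of $\int G$ that tends to zero as $R\to\infty$. To compute $\int G$, use
\[
(g_{s\Xi})^p=(2\pi s)^{-\nu}(\det\Xi)^{(1-p)/2}p^{-d/2}g_{s\Xi/p},\qquad\int g_{\Sigma_1}g_{\Sigma_2}=g_{\Sigma_1+\Sigma_2}(0).
\]
We have $(t-s)\Xi_{p\zeta}+s\Xi_\zeta/p=t\Sigma/p$, with $\Sigma$ as in \eqref{Sigma} for $\tau=s/t$. Hence
\[
\int G=(2\pi)^{-pd/2}(\det\Xi_\zeta)^{(1-p)/2}(\det\Sigma)^{-1/2}\,s^{-\nu}t^{-d/2}.
\]
Letting $R\to\infty$ completes the proof.
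\end{proof}

Fix $\eps>0$. By Lemma \ref{lem:key}, there is $\eps_1\in(0,\eps_0)$ such that, for every sufficiently large fixed $T$ and all large $t$,
\begin{equation}\label{bulk}
|I_p(s)-\kappa_pj(s)|\le\eps j(s)\qquad\text{if }T\le s\le t-T,\quad|s/t-\theta|\le\eps_1 .
\end{equation}
If $\theta<1$, we also require $\eps_1<1-\theta$. Let $J_T=\int_T^tj(s)\,ds$. By the continuity of $\Psi_p$, we have $J_T=e^{t\gamma_p(v)+o(t)}$. We show that the values of $s\ge T$ not covered by \eqref{bulk} contribute $o(J_T)$ both to $\int I_p$ and to $\int j$.

First let $s/t\ge\tau_+:=\theta+\eps_1$, and put $\zeta_+=\zeta(\tau_+,v)\in K$. Then $\lambda_p(\zeta_+)>0$ by Lemma \ref{lem:Psi}. Using Lemma \ref{lem:bounds}(b) and \eqref{mgf} for $I_p$, and \eqref{Psi} for $j$, we get
\[
I_p(s)+j(s)\le C\exp\big[t\mu(p\zeta_+)-s\lambda_p(\zeta_+)-tp\,\zeta_+\cdot\xi\big]\le e^{t\Psi_p(\tau_+,v)+o(t)} .
\]
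This is exponentially smaller than $J_T$. The range $s/t\le\theta-\eps_1$ is treated in the same way, now with $\lambda_p(\zeta(\theta-\eps_1,v))<0$.

The interval $[t-T,t]$ is left only when $\theta=1$. Then $\partial_\tau\Psi_p(1,v)=0$, so $j(t-r)\sim j(t)$ for bounded $r$. Therefore
\begin{equation}\label{inner}
J_T/j(t)\to\infty .
\end{equation}
By the upper bound in Lemma \ref{lem:key}, this interval contributes $O(j(t))=o(J_T)$.

Combining these estimates with \eqref{duh} and Lemma \ref{lem:sparse}(a), we obtain
\begin{equation}\label{almost}
M_p=(H^T_p(y)+o(1))\,m+(\kappa_p+O(\eps))J_T,
\end{equation}
where the constant in $O(\eps)$ does not depend on $T$. There are three cases.

\emph{Case $\theta>0$.} Both $m$ and $\int_1^Tj$ are $e^{t\Psi_p(0,v)+o(t)}=o(J_T)$. Letting $\eps\to0$ in \eqref{almost} gives (c).

\emph{Case $\theta=0$, $\nu\le1$.} Since $\partial_\tau\Psi_p(0,v)=0$, formula \eqref{masym} gives
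\begin{equation}\label{jsmall}
j(s)\sim s^{-\nu}m/\kappa_1\qquad\text{uniformly on compact subsets of }(0,\infty).
\end{equation}
The integral $\int_T^\infty s^{-\nu}ds$ diverges. So $m$ and $\int_1^Tj$ are again $o(J_T)$, and (c) follows.

\emph{Case $\theta=0$, $\nu>1$.} Here $\zeta_0=\eta/p$ and $p\mu(\zeta_0)=\mu(\eta)$. By Lemma \ref{lem:bounds}(b), the inner integral in \eqref{H} is at most $C(1+s)^{-pd/2+d/2}=C(1+s)^{-\nu}$. Hence $1\le H_p\le C$, $H_p^T=H_p+O(T^{1-\nu})$, and $s_0\asymp1$. Take $T\ge2\sup s_0$. By \eqref{jsmall}, which also holds in this case, and by the definition of $s_0$,
\[
\kappa_p\int_{s_0}^Tj(s)\,ds=\big(H_p(y)+O(T^{1-\nu})+o(1)\big)\,m .
\]
Thus \eqref{almost} becomes
\[
M_p=\kappa_p\int_{s_0}^tj(s)\,ds+O(\eps+T^{1-\nu})(m+J_T).
\]
By \eqref{jsmall} on $[s_0,2s_0]$, we have $m+J_T\le C\int_{s_0}^tj$, with $C$ independent of $T$. Letting $T\to\infty$ and $\eps\to0$ completes the proof of Theorem \ref{thm:main}.\qed

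\subsection{Proof of Corollary \ref{cor:ray}}
By compactness, it suffices to prove (a) along each $v$. If $v\in\cR_p$, then $\partial_\tau\Psi_p(\cdot,\xi)$ lies between two positive constants. The right-hand side of (a) is then of order $t^{-d/2-\nu}e^{tp\gamma_1(\xi)}\asymp m^p$. If $v\in\cS_p$, this derivative lies between two negative constants, and the right-hand side is of order $t^{-d/2}e^{t\gamma_1(\xi)}\asymp m$. If $v\in\cT_p$, then by \eqref{jsmall} replacing $s_0$ by $1$ changes the integral by a bounded factor. In all cases, (a) follows from Theorem \ref{thm:main}.

For (b), Lemma \ref{lem:Psi} gives $t\Psi_p(\tau,\xi)=t\Psi_p(\tau,v)-p\zeta(\tau,v)\cdot w+o(1)$, uniformly in $\tau$. It also shows that $\Psi_p(\tau,v)-\gamma_p(v)$ is at most $-c(\tau-\theta)^2$ on $[0,1]$, and is asymptotic to $-\frac\omega2(\tau-\theta)^2$ as $\tau\to\theta$. By Laplace's method, the integral in Theorem \ref{thm:main}(c) is asymptotic to
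\[
e^{t\gamma_p(v)-p\zeta\cdot w}\int_{s_0}^ts^{-\nu}e^{-\omega(s-\theta t)^2/(2t)}\,ds .
\]
The substitution $s=\theta t+r\sqrt t$ gives the four listed cases. If $\theta=0$ and $\nu>1$, the last integral is $s_0^{1-\nu}/(\nu-1)+o(1)=H_p\kappa_1/\kappa_p+o(1)$, and we use \eqref{masym}.\qed

\section{Proof of Theorem \ref{thm:inter}}

Part (a) follows from Corollary \ref{cor:ray}(a) and Lemma \ref{lem:Psi}.

By the same lemma, $\gamma_p(v)=p\gamma_1(v)$ if and only if $\theta=1$. This holds if and only if $-\lambda_p(\eta)=\partial_\tau\Psi_p(1,v)\ge0$. By \eqref{lower}, the last condition forces $\gamma_1(v)>0$, and it is then equivalent to $p\le p_c(v)$. This proves (b).

If $\lambda_p(\eta)\le0$, then \eqref{quad} gives $cp^2|\eta|^2-C\le Cp(1+|\eta|^2)$. So $|\eta|^2\le C'/p$ for large $p$. Conversely, if $|\eta|^2\le c'/p$ with $c'$ small and $p$ large, then
\[
\mu(p\eta)\le C(1+c'p)\le p\mu(0)/2\le p\mu(\eta).
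\]
Since $|\nabla\mu(\eta)-\bar v|\asymp|\eta|$ near the origin, (c) follows.\qed

\section{Proof of Theorem \ref{thm:dist}}\label{sec:dist}

For $0\le p<1<q$ and any $X\ge0$, H\"older's inequality gives
\begin{equation}\label{holder}
(\E X)^{q-p}\le(\E X^p)^{q-1}(\E X^q)^{1-p}.
\end{equation}

(a) Lemma \ref{lem:lln} gives convergence in $L^p$ for $1<p<p_c(v)$, and hence for all smaller positive $p$. For $p<1$, inequality \eqref{holder} with $1<q<p_c(v)$ shows that $\inf_x\E W_x(\eta)^p>0$, so the asymptotics of $M_p$ follows. If $p=p_c(v)$, then $v\in\cT_p$ and $\theta=1$. Since $j(t)\asymp m^p$, Theorem \ref{thm:main}(c) and \eqref{inner} give $M_p/m^p\to\infty$. Larger $p$ are covered by Jensen's inequality.

(b) The function $q\mapsto\lambda_q(\eta/q)=\mu(\eta)-q\mu(\eta/q)$ vanishes at $q=1$, and its derivative there is $-\gamma_1(v)>0$. Hence $v\in\cS_q$ for some $q>1$. Let $F$ be bounded with $F(0)=0$, or let $F(k)=k^p$ with $0\le p<1$. For integers $k,l\ge0$, \eqref{elem} gives
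\[
|F(k+l)-F(k)-F(l)|\le C\min(k,l)\le C'\psi_q(k,l).
\]
So Lemma \ref{lem:sparse}(b) applies with exponent $q$, and $\E F(n)=(H_F(y)+o(1))\,m$. Since $M_q\le Cm$, inequality \eqref{holder} gives $M_p\ge cm$. Therefore $M_p\sim H_p(y)\,m\asymp m$.

(c) By Jensen's inequality, $M_p\le m^p=e^{o(t)}$. By \eqref{holder} and Theorem \ref{thm:inter}(a), for every $q>1$,
\[
\liminf t^{-1}\ln M_p\ge-\frac{1-p}{q-1}\,\gamma_q(v).
\]
Taking $\zeta=\eta$ in \eqref{closed} gives $\gamma_q(v)\le\lambda_q(\eta)^++q\gamma_1(v)=\lambda_q(\eta)^+$. This is $o(q-1)$ as $q\downarrow1$, because the derivative of $\lambda_q(\eta)$ at $q=1$ is $-\gamma_1(v)=0$. Letting $q\downarrow1$ completes the proof.\qed

\end{document}
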